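\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textwidth=6.2in,textheight=9in]{geometry}
\usepackage[colorlinks,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{coro}{Corollary}[section]
\newtheorem{prob}{Problem}[section]
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\allowdisplaybreaks
\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}
\def\D{\mathcal D}
\newcommand{\dz}[1]{\langle #1\rangle}

\begin{document}

\title{\large\textbf{Sharp stability for a general source term in a fractional diffusion equation from partial or sparse boundary data}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We consider the recovery of an arbitrary source $F(x,t)$ of finite duration in a fractional diffusion equation from the boundary flux. On any compact manifold, for any boundary patch and every order $\alpha\in(0,1)$, we find the modulus of continuity of this problem up to constant factors. It is governed by the rational approximations of $\alpha$. For sources of smoothness $\sigma$ and noise level $\varepsilon$, it is $|\log\varepsilon|^{-\sigma/2}$ for almost every $\alpha$, it stops decreasing at $q^{-\sigma}$ if $\alpha=p/q$, and it can decrease arbitrarily slowly for irrational $\alpha$. For finitely many point sensors on a surface, the exponent $\sigma/2$ becomes exactly $\sigma/4$ under a spectral condition. An unknown irrational order is determined together with the source, with H\"older stability. In particular, two boundary points of the disc determine such an order and a completely general source.
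\end{abstract}

\section{Introduction}

\subsection{Mathematical statement}
The subject of this article is the recovery of a source $F(x,t)$ of no prescribed form in the model
\begin{equation}\label{ibvp}
\left\{
\begin{alignedat}{2}
\partial_t^\alpha u-\Delta u&=F(x,t),&\quad&(x,t)\in\Omega\times(0,\infty),\\
u(x,0)&=0,&&x\in\Omega,\\
u(x,t)&=0,&&(x,t)\in\partial\Omega\times(0,\infty).
\end{alignedat}\right.
\end{equation}
Here $\partial_t^\alpha$ is the Djrbashyan--Caputo derivative of order $\alpha\in(0,1)$. The set $\overline\Omega$ is a smooth compact connected Riemannian manifold of dimension $d\ge2$ with nonempty boundary, for instance the closure of a smooth bounded domain in $\mathbb R^d$. The only structural condition on the source is that $F=0$ for $t>T$. Some such condition is needed, since every $u\in C_c^\infty(\Omega\times(0,\infty))$ solves \eqref{ibvp} for some $F$.

The flux $\partial_\nu u$ is observed on a set $Z_{ob}\subset\partial\Omega$ of one of two kinds. To each kind we attach a number $m$.
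\begin{itemize}
\item \emph{Partial data:} $Z_{ob}$ is nonempty and open, $Y=L^2(Z_{ob})$, and $m=1$.
\item \emph{Sparse data:} $Z_{ob}=\{z_1,\dots,z_\ell\}$, $Y=\mathbb R^\ell$, and $m=d$. In this case we take $d\le5$, so that the flux has point values for $t>T$.
\end{itemize}
We write $\D_\alpha F(t)=\partial_\nu u(\cdot,t)|_{Z_{ob}}\in Y$. The symbol $\|\cdot\|$ denotes the norm of $L^2(\Omega)$ or of $L^2(\Omega\times(0,T))$. Let $A$ be $-\Delta$ with the Dirichlet condition, fix $\sigma>0$ and $T_1>T$, and put
\begin{gather*}
\|F\|_\sigma=\|F\|_{H^\sigma(0,T;L^2(\Omega))}+\|A^{\sigma/2}F\|,\\
\omega_\alpha(\varepsilon)=\sup\big\{\|F\|:\ \|F\|_\sigma\le1,\ \|\D_\alpha F\|_{L^2(T_1,\infty;Y)}\le\varepsilon\big\}.
\end{gather*}
For $\sigma<1/2$ the source may jump in space and in time. Up to a factor $2$, $\omega_\alpha(\varepsilon)$ is the worst-case error of the best reconstruction method at noise level $\varepsilon$.

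\begin{prob}\label{prob}
How large is $\omega_\alpha(\varepsilon)$, and how does it depend on $\alpha$ and on $Z_{ob}$? Can an unknown order be recovered at the same time?
\end{prob}

The unknown is a function of $d+1$ variables, while the data depend on $d$ variables, or only on $t$. For the heat equation the problem is highly nonunique, so any positive answer has to come from the memory of the equation.

\subsection{Background and literature}
Equation \eqref{ibvp} describes random walks with heavy-tailed waiting times \cite{MK}. Its inverse problems are surveyed in \cite{JR}.

Source identification from two boundary points of the disc goes back to \cite{HR}; see also \cite{RZ,DCK}. Li and Zhang \cite{LZ} proved that two such points determine an order $\alpha\in(1/2,1)$ and a source which is piecewise constant in time. They proposed more general sources and manifolds as the next questions, and their article is our starting point. Piecewise constant sources in parabolic equations on general domains are treated in \cite{LZZ}.

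Janno and Kian \cite{JK} found that irrational orders are special: partial data taken after the source has stopped determine a product $p(x)q(t)$ with both factors unknown. Cheng, Jin, Kian and Li \cite{CJKL} obtained the same conclusion from two points of the disc. Ashurov and Yamamoto \cite{AY1} determined an irrational order together with the temporal factor. The closest result to ours is due to Janno \cite{J}: for a known irrational order, partial data determine a general source $F(x,t)$, as well as the initial state.

These are uniqueness theorems. The stability results from boundary or scalar time traces that we know of require a special form of the source. For example, \cite{JKZ} treats an unknown which is independent of one space variable, and \cite{AY2} gives H\"older stability of the order for separated sources. We are not aware of any stability estimate for a general source, or of a published uniqueness theorem for such a source from finitely many points when $d\ge2$.

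We use several earlier ideas. Long-time asymptotics were applied to source problems by Yamamoto \cite{Y}. Our spatial estimate rests on the interpolation inequality of Lebeau and Robbiano \cite{LR}. The arithmetic part is close to the work of Coman and Poletsky \cite{CP} on polynomials along the curve $(e^z,e^{\alpha z})$. Lemma \ref{lem-div} and the binomial in Case 2 of Lemma \ref{lem-poly} are versions of their arguments.

\subsection{Main result and outline}
Fix $0<\alpha_0<\alpha_1<1$ arbitrarily. All orders lie in $[\alpha_0,\alpha_1]$. Unless stated otherwise, the positive constants $c,C,N_0$ depend only on $\Omega,Z_{ob},T,T_1,\sigma,\alpha_0,\alpha_1$, and not on $\alpha$. Let $\dz{x}=\operatorname{dist}(x,\mathbb Z)$ and define
\begin{equation}\label{Phi}
\Phi_\alpha(N)=N^2+\max_{1\le q\le N}\frac Nq\log\frac1{\dz{q\alpha}},\qquad
N_\alpha(L)=\min\{N\in\mathbb N^+:\Phi_\alpha(N)>L\}.
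\end{equation}
Here $q$ is an integer, and the value $\Phi_\alpha(N)=\infty$ is allowed.

\begin{theorem}\label{thm-partial}
For partial data, every $\alpha\in[\alpha_0,\alpha_1]$ and every $\varepsilon\in(0,1)$,
$$
c\,N_\alpha(|\log\varepsilon|)^{-\sigma}\le\omega_\alpha(\varepsilon)\le C\,N_\alpha(|\log\varepsilon|)^{-\sigma}.
$$
The lower bound remains true if the flux is measured on all of $\partial\Omega\times(0,\infty)$.
\end{theorem}

Finitely many sensors may miss an eigenfunction, so sparse data require a condition. We use a quantitative Hautus test. Let $E_\Lambda$ be the span of the eigenfunctions of $A$ with eigenvalues at most $\Lambda$, and let $Bv=\partial_\nu v|_{Z_{ob}}$.

\begin{assumption}\label{hautus}
In the case of sparse data, there is $C>0$ such that
$$
\|v\|\le e^{C\sqrt\Lambda}\big(\|(A-\lambda)v\|+\|Bv\|_Y\big)\quad\text{for }\Lambda\ge1,\ 0\le\lambda\le\Lambda,\ v\in E_\Lambda.
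$$
\end{assumption}

\begin{remark}
Remark \ref{rem-hautus} shows that one sensor satisfies this assumption on almost every rectangle, and that a condition of this type is necessary for logarithmic stability. Our proofs for sparse data use the geometry only through \eqref{trace} and \eqref{weyl}, so they apply to rectangles.
\end{remark}

\begin{theorem}\label{thm-sparse}
For sparse data, every $\alpha\in[\alpha_0,\alpha_1]$ and every $\varepsilon\in(0,1)$, the following hold.
\begin{itemize}
\item[(a)] Under Assumption \ref{hautus}, $\omega_\alpha(\varepsilon)\le C\,N_\alpha(|\log\varepsilon|)^{-\sigma/d}$.
\item[(b)] If $\alpha_1<2/d$, which is automatic for $d=2$, then $\omega_\alpha(\varepsilon)\ge c\,N_\alpha(|\log\varepsilon|)^{-\sigma/d}$. This holds for every finite $Z_{ob}$, even if the flux is measured for all $t>0$.
\end{itemize}
\end{theorem}

\begin{coro}\label{coro}
In the setting of Theorem \ref{thm-partial}, or under both hypotheses of Theorem \ref{thm-sparse}:
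\begin{itemize}
\item[(a)] If $\alpha$ is irrational and $\log(1/\dz{q\alpha})=O(q^2)$, then $\omega_\alpha(\varepsilon)\asymp|\log\varepsilon|^{-\sigma/(2m)}$ as $\varepsilon\to0$. This covers almost every $\alpha$ and every algebraic irrational. No order gives a better rate.
\item[(b)] $\omega_\alpha(\varepsilon)=O(|\log\varepsilon|^{-\kappa})$ for some $\kappa>0$ if and only if there is $b>0$ with $\dz{q\alpha}\ge\exp(-bq^b)$ for all $q\ge1$.
\item[(c)] If $\alpha=p/q$ in lowest terms, then $cq^{-\sigma/m}\le\omega_\alpha(0)\le Cq^{-\sigma/m}$.
\item[(d)] If $w(\varepsilon)>0$ tends to $0$ as $\varepsilon\to0$, then $\limsup_{\varepsilon\to0}\omega_\alpha(\varepsilon)/w(\varepsilon)=\infty$ for a residual set of irrational orders.
\end{itemize}
\end{coro}

The last theorem concerns unknown orders and short observation times.

\begin{theorem}\label{thm-order}
Let $I\subset(T,\infty)$ be any nonempty open interval. In (a) and (b), let $\alpha$ be irrational and $F\ne0$, and let $\tilde\alpha\in[\alpha_0,\alpha_1]$ be arbitrary.
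\begin{itemize}
\item[(a)] Suppose that $B\varphi\ne0$ for every eigenfunction $\varphi$ of $A$. If $F,\tilde F\in L^2(\Omega\times(0,T))$ and $\D_\alpha F=\D_{\tilde\alpha}\tilde F$ on $I$, then $\alpha=\tilde\alpha$ and $F=\tilde F$.
\item[(b)] Consider partial data, or sparse data under Assumption \ref{hautus}. Let $\theta\in(0,1)$, $\|F\|_\sigma,\|\tilde F\|_\sigma\le1$ and $\|\D_\alpha F-\D_{\tilde\alpha}\tilde F\|_{L^2(T_1,\infty;Y)}\le\varepsilon$, where $0<\varepsilon<1$. Then
$$
|\alpha-\tilde\alpha|\le C\varepsilon^\theta,\qquad\|F-\tilde F\|\le C\,N_\alpha(|\log\varepsilon|)^{-\sigma/m},
$$
where $C$ depends also on $\alpha,F,\theta$.
\item[(c)] If the data norm is that of $L^2(I;Y)$, the upper bounds for the source in (b) and in Theorems \ref{thm-partial} and \ref{thm-sparse} hold with $|\log\varepsilon|^{1/4}$ in place of $|\log\varepsilon|$. The constants then depend also on $I$.
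\end{itemize}
\end{theorem}

The hypothesis of (a) always holds for partial data, by Lemma \ref{lem-obs}. By \cite[Lemma 3.5]{LZ}, it also holds for two boundary points of the unit disc whose angles satisfy $\theta_1-\theta_2\notin\pi\mathbb Q$. So for irrational orders the structural assumption of \cite{LZ} can be replaced by finite duration of the source.

Section 2 gathers the tools. In Section 3 we extract moments of the source from the long-time behavior of the flux, estimate the source by these moments, construct almost invisible sources, and then prove the theorems. Section 4 describes what remains open.

\section{Preliminaries}

\subsection{Fractional calculus}
The solution of \eqref{ibvp} is \cite{SY}
\begin{equation}\label{duhamel}
u(t)=\int_0^t(t-\tau)^{\alpha-1}E_{\alpha,\alpha}\big(-(t-\tau)^\alpha A\big)F(\tau)\,d\tau,
\qquad\hat u(s)=(s^\alpha+A)^{-1}\hat F(s).
\end{equation}
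Here $E_{\alpha,\alpha}$ is the Mittag-Leffler function, the hat denotes the Laplace transform, and $s^\alpha$ is the principal power. Since $\|A(s^\alpha+A)^{-1}\|\le1$ for $\re s\ge0$, Plancherel's theorem applies on the imaginary axis.

For $\lambda,t>0$ we have the classical formula \cite{GKMR}
\begin{equation}\label{kernel}
\begin{gathered}
t^{\alpha-1}E_{\alpha,\alpha}(-\lambda t^\alpha)=\int_0^\infty e^{-rt}G_\alpha(r,\lambda)\,dr,\\
G_\alpha(r,\lambda)=-\frac1\pi\im\frac1{\lambda+r^\alpha e^{i\pi\alpha}}
=\frac{\pi^{-1}r^\alpha\sin\pi\alpha}{(\lambda+r^\alpha e^{i\pi\alpha})(\lambda+r^\alpha e^{-i\pi\alpha})}.
\end{gathered}
\end{equation}
Because $\alpha\le\alpha_1$, we have $|\lambda+r^\alpha e^{i\pi\alpha}|\ge c\lambda$. Differentiation and the finite geometric series therefore give
\begin{gather}
|G_\alpha|\le Cr^\alpha\lambda^{-2},\qquad|\partial_\alpha G_\alpha|\le Cr^\alpha(1+|\log r|)\lambda^{-2},\label{Gbound}\\
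\Big|G_\alpha(r,\lambda)-\frac1\pi\sum_{k=1}^M(-1)^{k+1}\sin(k\pi\alpha)\,r^{k\alpha}\lambda^{-k-1}\Big|\le Cr^{(M+1)\alpha}\lambda^{-M-2}.\label{Gexp}
\end{gather}

\subsection{Dirichlet eigensystem of $-\Delta$}
Let $(\lambda_n,\varphi_n)_{n\ge1}$ be a real orthonormal eigensystem of $A$, and let $\Pi_\Lambda$ be the orthogonal projection onto $E_\Lambda$. The domain of $A^2$ lies in $H^4(\Omega)$, which embeds in $C^1(\overline\Omega)$ if $d\le5$. For both kinds of data this gives
\begin{equation}\label{trace}
\|Bv\|_Y\le C\|A^2v\|.
\end{equation}
We also use Weyl's law with remainder \cite[Section 17.5]{H}:
\begin{equation}\label{weyl}
\dim E_\Lambda=c_\Omega\Lambda^{d/2}+O(\Lambda^{(d-1)/2}),\qquad c_\Omega>0.
\end{equation}

\begin{lem}[{\cite[Section 3]{LR}}]\label{lem-LR}
Let $\Gamma\subset\partial\Omega$ and $U\subset\Omega$ be nonempty open sets. There are $C>0$ and $\vartheta\in(0,1)$ such that every smooth solution of $(\partial_y^2+\Delta)W=0$ on $\overline\Omega\times[-2,2]$ which vanishes on $\partial\Omega\times[-2,2]$ satisfies
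$$
\|W\|_{H^1(\Omega\times(-1,1))}\le C\|W\|_{H^1(\Omega\times(-2,2))}^{1-\vartheta}\|\partial_\nu W\|_{L^2(\Gamma\times(-2,2))}^\vartheta.
$$
Moreover, $\|\varphi_n\|_{L^2(U)}\ge e^{-C\sqrt{\lambda_n}}$ for all $n$.
\end{lem}

\subsection{Sums of powers and small divisors}
The quotient $\Phi_\alpha(N)/N$ is nondecreasing. Hence, for $k\in\mathbb N^+$,
\begin{equation}\label{scale}
\Phi_\alpha(kN)\ge k\Phi_\alpha(N),\qquad N_\alpha(kL)\le kN_\alpha(L),\qquad N_\alpha(L)\le\sqrt L+1.
\end{equation}

\begin{lem}\label{lem-div}
$\sum_{q=1}^M\log(1/\dz{q\alpha})\le\Phi_\alpha(M)$.
\end{lem}
\begin{proof}
The terms with $\dz{q\alpha}\ge1/(2M)$ contribute at most $M\log(2M)\le M^2$. Let $q,q'$ be two of the other indices, and let $p,p'$ be the integers nearest to $q\alpha,q'\alpha$. Then $|pq'-p'q|\le q'\dz{q\alpha}+q\dz{q'\alpha}<1$. So all these fractions $p/q$ equal one reduced fraction $p_0/q_0$. There are at most $M/q_0$ such indices, and each satisfies $\dz{q\alpha}=(q/q_0)|q_0\alpha-p_0|\ge\dz{q_0\alpha}$.
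\end{proof}

\begin{lem}\label{lem-muntz}
Let $\mu_0,\dots,\mu_n>0$ be distinct, $c_0,\dots,c_n\in Y$ and $t_0>0$. Then
$$
\|c_0\|_Y\le\sqrt{1+2\mu_0}\;t_0^{1/2+\mu_0}\prod_{l=1}^n\frac{1+\mu_0+\mu_l}{|\mu_0-\mu_l|}\;\Big\|\sum_{l=0}^nc_lt^{-1-\mu_l}\Big\|_{L^2(t_0,\infty;Y)}.
$$
\end{lem}
\begin{proof}
Take the scalar product with $c_0/\|c_0\|_Y$ and substitute $x=t_0/t$. The claim is then the classical formula for the distance in $L^2(0,1)$ from $x^{\mu_0}$ to the span of $x^{\mu_1},\dots,x^{\mu_n}$ \cite[Section 4.2]{BE}.
\end{proof}

\section{Stability theorems}
In this section we abbreviate $\Phi=\Phi_\alpha$ and put
$$
F_j=\int_0^T\tau^jF(\tau)\,d\tau\in L^2(\Omega),\qquad\|h\|_{ob}=\|h\|_{L^2(T_1,\infty;Y)}.
$$

\subsection{Measurement representation}
By \eqref{duhamel}--\eqref{Gbound} and \eqref{trace}, for $t>T$,
\begin{equation}\label{rep}
\D_\alpha F(t)=\int_0^\infty e^{-rt}\rho(r)\,dr,\qquad\rho(r)=BG_\alpha(r,A)\int_0^Te^{r\tau}F(\tau)\,d\tau.
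\end{equation}
Thus $\D_\alpha F$ is analytic on $(T,\infty)$. For $t\ge T_1$, this function and its derivative in $\alpha$ are bounded by $C\|F\|/t$. Therefore
\begin{equation}\label{lip}
\|\D_\alpha F\|_{ob}\le C\|F\|,\qquad\|\D_\alpha F-\D_{\tilde\alpha}F\|_{ob}\le C|\alpha-\tilde\alpha|\,\|F\|.
\end{equation}

\begin{lem}\label{lem-exp}
For $M\ge1$ and $t\ge2T+2$,
$$
\Big\|\D_\alpha F(t)-\sum_{j=0}^M\sum_{k=1}^Mc_{jk}t^{-1-j-k\alpha}\Big\|_Y\le e^{CM^2}t^{-1-\alpha M}\|F\|,
$$
where
\begin{equation}\label{cjk}
c_{jk}=(-1)^{k+1}\frac{\sin(k\pi\alpha)\,\Gamma(1+j+k\alpha)}{\pi\,j!}\,BA^{-k-1}F_j.
\end{equation}
\end{lem}
\begin{proof}
In $\rho$, first replace $G_\alpha$ by the sum in \eqref{Gexp}. Then replace $e^{r\tau}$ by its Taylor polynomial of degree $M$, whose error is at most $(rT)^{M+1}e^{rT}$. By \eqref{trace}, the total error is at most $C^Me^{rT}\|F\|$ times a sum of $M+1$ powers $r^\mu$ with $\alpha M\le\mu\le2M+1$. Since $t-T\ge t/2\ge1$,
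$$
\int_0^\infty e^{-r(t-T)}r^\mu\,dr\le(2M+1)!\,(t/2)^{-1-\alpha M}.
$$
Integrating the main terms gives \eqref{cjk}.
\end{proof}

The data thus contain a two-parameter family of moments of $F$. The next lemma bounds the cost of separating them.

\begin{lem}\label{lem-mom}
Let $N\ge1$ and $M=\kappa_0N$, where $\kappa_0=\lceil4/\alpha_0\rceil$, and suppose $\Phi(M)<\infty$. Then for $0\le j\le N$ and $1\le k\le N$,
$$
\|BA^{-k-1}F_j\|_Y\le e^{C\Phi(M)}\|\D_\alpha F\|_{ob}+e^{-N^2}\|F\|.
$$
\end{lem}
\begin{proof}
The exponents $\mu'=j'+k'\alpha$ with $0\le j'\le M$, $1\le k'\le M$ are distinct, because $\Phi(M)<\infty$. Put $\mu=j+k\alpha$, so that $\mu\le2N\le\alpha M/2$.

For fixed $k'$, arrange the numbers $|\mu-\mu'|$ as $d_0\le\dots\le d_M$. They come from a progression of step one, so $d_l\ge l/2$. Also $d_0\ge\dz{(k-k')\alpha}$, and for $k'=k$ the number $d_0$ corresponds to $\mu'=\mu$. Since $1+\mu+\mu'\le5M$, Lemma \ref{lem-div} gives
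$$
\prod_{\mu'\ne\mu}\frac{1+\mu+\mu'}{|\mu-\mu'|}
\le\Big(\frac{2^M(5M)^{M+1}}{M!}\Big)^M\prod_{q=1}^M\dz{q\alpha}^{-2}\le e^{C\Phi(M)}.
$$
In \eqref{cjk} we have $\Gamma(1+j+k\alpha)\ge j!/2$ and $|\sin k\pi\alpha|\ge2\dz{k\alpha}\ge e^{-\Phi(M)}$. Lemmas \ref{lem-muntz} and \ref{lem-exp} now show that, for $t_0\ge\max\{T_1,2T+2\}$,
$$
\|BA^{-k-1}F_j\|_Y\le e^{C_1\Phi(M)}\big(t_0^M\|\D_\alpha F\|_{ob}+t_0^{-\alpha_0M/2}\|F\|\big).
$$
Take $t_0=\exp(C_2\Phi(M)/M)$, with $C_2$ so large that $t_0$ is admissible and $\alpha_0C_2/2\ge C_1+1$. The claim follows from $\Phi(M)\ge N^2$.
\end{proof}

The representation \eqref{rep} also lets us pass from a short time interval to a half-line.

\begin{lem}\label{lem-window}
Let $h=\D_\alpha F-\D_{\tilde\alpha}\tilde F$ with $\|F\|,\|\tilde F\|\le1$, and let $I\subset(T,\infty)$ be a nonempty open interval. If $L>0$ and $\|h\|_{L^2(I;Y)}\le e^{-L}$, then $\|h\|_{ob}\le C\exp(-cL^{1/4})$, with constants depending also on $I$.
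\end{lem}
\begin{proof}
We use the two-constants theorem in the following form. If $f$ is holomorphic and bounded by $C$ for $\re z>0$, and bounded by $Ce^{-L}$ on a fixed compact interval in $(0,\infty)$, then
\begin{equation}\label{two}
\|f(z)\|_Y\le C\exp\big(-cL\re z/(1+|z|^2)\big).
\end{equation}

Shrink $I$ so that $\overline I$ is compact in $(T,\infty)$, and fix $T'$ with $T<T'<\min\{\inf I,T_1\}$. As $h'$ is bounded on $I$, we have $\sup_I\|h\|_Y\le Ce^{-L/2}$. Let $\rho$ be the difference of the two densities in \eqref{rep}, and put $\delta=(1-\alpha_1)\pi/2$. By the last formula in \eqref{kernel}, $e^{-rT'}\rho(r)$ is holomorphic, bounded and exponentially decaying in $|\arg r|\le\delta$. Rotating the ray of integration shows that $h(T'+t)$ is holomorphic and bounded in $|\arg t|<\pi/2+\delta$. Laplace inversion gives
\begin{equation}\label{inv}
e^{-rT'}\rho(r)=\frac1{2\pi i}\int_\gamma e^{rt}h(T'+t)\,dt,\quad r>0,\qquad\gamma=\{1+ye^{\pm i(\pi+\delta)/2}:y\ge0\}.
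\end{equation}
Apply \eqref{two} in the variable $z=t^{\pi/(\pi+2\delta)}$. This yields
\begin{equation}\label{hsmall}
\|h(T'+t)\|_Y\le Ce^{-cL/|t|}\quad\text{for }t\in\gamma\text{ and for }t\ge T_1-T'.
\end{equation}

Fix $r_0\le1$ with $r_0^{\alpha_0}\le\lambda_1/2$. By \eqref{inv} and \eqref{hsmall}, $\|\rho\|_Y\le Ce^{-c\sqrt L}$ on $[r_0/4,r_0/2]$. By \eqref{kernel}, $\rho(r_0e^{-z})$ is holomorphic for $\re z>0$, with norm at most $Ce^{-\alpha_0\re z}$. A second use of \eqref{two} gives, for real $z\ge\log2$,
$$
\|\rho(r_0e^{-z})\|_Y\le C\min\{e^{-\alpha_0z},e^{-c\sqrt L/z}\}\le Ce^{-cL^{1/4}}.
$$
Splitting \eqref{rep} at $r_0/2$, we get $\|h(t)\|_Y\le Ce^{-cL^{1/4}}t^{-1}+Ce^{-ct}$ for $t\ge T_1$. Use this for $t\ge T_1+\sqrt L$, and use \eqref{hsmall} for smaller $t$.
\end{proof}

\subsection{Moment argument}
In this subsection Assumption \ref{hautus} is in force if the data are sparse.

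\begin{lem}\label{lem-obs}
There is $C_0$ such that for $\Lambda\ge1$, $g\in E_\Lambda$ and every integer $N\ge C_0\Lambda^{m/2}$,
$$
\|g\|\le e^NS,\qquad\text{where }S=\max_{0\le k<N}\Lambda^{-k}\|BA^kg\|_Y.
$$
\end{lem}
\begin{proof}
\emph{Partial data.} Apply Lemma \ref{lem-LR} to $W=\cosh(y\sqrt A)g$. Its norm on the smaller cylinder is at least $\|g\|$, and its norm on the larger one is at most $Ce^{3\sqrt\Lambda}\|g\|$. Hence $\|g\|\le e^{C\sqrt\Lambda}\max_{|y|\le2}\|BW(y)\|_Y$. Split the series $BW(y)=\sum_ky^{2k}BA^kg/(2k)!$ at $k=N$, and use $\|BA^kg\|_Y\le C\Lambda^{k+2}\|g\|$ in the tail. We obtain
$$
\|g\|\le e^{C\sqrt\Lambda}\big(e^{2\sqrt\Lambda}S+C\Lambda^24^{-N}e^{4\sqrt\Lambda}\|g\|\big).
$$
For large $C_0$ the last term is absorbed, and the claim follows.

\emph{Sparse data.} Fix an eigenvalue $\lambda\le\Lambda$, and let $g_\lambda$ be the component of $g$ in its eigenspace. Among the distinct eigenvalues $\lambda'\le\Lambda$, call those with $|\sqrt{\lambda'}-\sqrt\lambda|\ge1$ far, and list the others as $\lambda_1',\dots,\lambda_J'$. By \eqref{weyl}, for each integer $l\ge0$ at most $C\Lambda^{(d-1)/2}$ of the $\lambda'$ satisfy $l\le|\sqrt{\lambda'}-\sqrt\lambda|<l+1$. For these, $|\lambda'-\lambda|\ge l^2$. Hence $J\le C\Lambda^{(d-1)/2}$ and
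$$
\prod_{\lambda'\text{ far}}\frac{|\lambda-\lambda'|}\Lambda\ge\prod_{1\le l\le\sqrt\Lambda}\Big(\frac{l^2}\Lambda\Big)^{C\Lambda^{(d-1)/2}}\ge e^{-C\Lambda^{d/2}}.
$$
Define
$$
v_0=\prod_{\lambda'\text{ far}}\frac{A-\lambda'}\Lambda\,g,\qquad v_l=\frac{A-\lambda_l'}\Lambda\,v_{l-1},\quad1\le l\le J.
$$
Then $\|g_\lambda\|\le e^{C\Lambda^{d/2}}\|v_0\|$ and $v_J=0$. Assumption \ref{hautus} gives $\|v_{l-1}\|\le e^{C\sqrt\Lambda}(\Lambda\|v_l\|+\|Bv_{l-1}\|_Y)$. Iterating $J$ times, we find $\|v_0\|\le e^{C\Lambda^{d/2}}\max_l\|Bv_l\|_Y$.

Each $v_l$ has the form $Q(A/\Lambda)g$, where $Q$ is monic of degree at most $C\Lambda^{d/2}$ with roots in $[0,1]$. The absolute values of its coefficients sum to at most $2^{\deg Q}$. For large $C_0$ we have $\deg Q<N$, and so $\|g_\lambda\|\le e^{C\Lambda^{d/2}}S$. Sum over $\lambda$ and enlarge $C_0$.
\end{proof}

\begin{lem}\label{lem-low}
Let $N\ge N_0$ and $\Lambda=(N/C_0)^{2/m}$. For every $f\in L^2(\Omega)$,
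$$
\|\Pi_{\Lambda/8}f\|\le N^{CN}\max_{1\le k\le N}\|BA^{-k-1}f\|_Y+\tfrac14\|f\|.
$$
\end{lem}
\begin{proof}
Denote the maximum by $\delta$ and put $g=\Pi_\Lambda A^{-N-1}f$. For $0\le k<N$, \eqref{trace} gives
$$
\|BA^kg\|_Y\le\delta+\|BA^{k-N-1}(1-\Pi_\Lambda)f\|_Y\le\delta+C\Lambda^{k-N+1}\|f\|.
$$
By Lemma \ref{lem-obs}, $\|g\|\le e^N(\delta+C\Lambda^{1-N}\|f\|)$. Therefore
$$
\|\Pi_{\Lambda/8}f\|\le(\Lambda/8)^{N+1}\|g\|\le e^N\Lambda^{N+1}\delta+C\Lambda^2(e/8)^N\|f\|.
$$
This proves the lemma for large $N_0$.
\end{proof}

\begin{lem}\label{lem-upper}
If $N\ge N_0$ and $\Phi(\kappa_0N)<\infty$, then
$$
\|F\|\le e^{C_3\Phi(\kappa_0N)}\|\D_\alpha F\|_{ob}+CN^{-\sigma/m}\|F\|_\sigma.
$$
\end{lem}
\begin{proof}
Let $e_l$ be the orthonormal Legendre polynomials on $(0,T)$, and let $Q_N$ be the projection in $t$ onto the span of $e_0,\dots,e_N$. The function $f_l=\int_0^Te_lF\,d\tau$ is a combination of $F_0,\dots,F_l$, with coefficients whose absolute values sum to at most $C^{l+1}$. Apply Lemma \ref{lem-low} to $f_0,\dots,f_N$, take the $\ell^2$ norm, and use Lemma \ref{lem-mom}:
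$$
\|\Pi_{\Lambda/8}Q_NF\|\le N^{CN}\big(e^{C\Phi(\kappa_0N)}\|\D_\alpha F\|_{ob}+e^{-N^2}\|F\|\big)+\tfrac14\|F\|.
$$
For large $N_0$ the total coefficient of $\|F\|$ is at most $1/2$. On the other hand, $\|F-Q_NF\|\le CN^{-\sigma}\|F\|_\sigma$ by the approximation theorem for Legendre series \cite{CQ}. Also $\|F-\Pi_{\Lambda/8}F\|\le CN^{-\sigma/m}\|F\|_\sigma$. Adding the three estimates proves the claim.
\end{proof}

\subsection{Almost invisible sources}
For the lower bounds we use sources $P(\partial_t,A)\big(\psi(t)g(x)\big)$, where the polynomial $P$ is very small on the curve $\lambda=-s^\alpha$. Assumption \ref{hautus} is not needed here. Put $\beta=\min\{1,2/m\}$ and suppose that $\alpha_1<\beta$. This is automatic for partial data, and it is the hypothesis of Theorem \ref{thm-sparse}(b) for sparse data. Fix $a\in(1/\beta,1/\alpha_1)$, and write $K=\lceil6N/\alpha_0\rceil$.

\begin{lem}\label{lem-poly}
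For $N\ge N_0$ there is a real polynomial $P(s,\lambda)=\sum_{j=0}^{2N}b_js^jP_j(\lambda)$ such that:
\begin{itemize}
\item[(i)] $b_0=1$, $|b_j|\le\binom{2N}j$, and each $P_j$ is a combination of $\lambda^N,\dots,\lambda^K$ with nonnegative coefficients;
\item[(ii)] $P_0(\lambda)\ge e^{-1}$ and $P_j(\lambda)\le C\lambda^{-aj}P_0(\lambda)$ for $\lambda\ge1$;
\item[(iii)] $|P(s,-s^\alpha)|\le e^{-\Phi(N)/5}(1+|s|)^{7N}$ for $s\in i\mathbb R\setminus\{0\}$.
\end{itemize}
\end{lem}
\begin{proof}
Write $s=e^\zeta$ with $\zeta=\xi\pm i\pi/2$ and $\xi\in\mathbb R$.

\emph{Case 1: $\Phi(N)\le2N^2$.} Choose $\mu\in[4N,4N+1)$ with $\mu+N\in\alpha\mathbb Z$, and put $x_{jk}=j+k\alpha-\mu$ for $k\in\mathbb Z$. Define
$$
b(z)=\sum_{j=0}^{2N}b_jz^j=\prod_{l\text{ odd},\,|l|<2N}(1-e^{i\pi l/\alpha}z),\qquad
P_j(\lambda)=\sum_{k:\,|x_{jk}|\le N}e^{-x_{jk}^2}\lambda^k.
$$
The $b_j$ are real. The indices in $P_j$ satisfy $N\le k\alpha\le6N$, so (i) holds.

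For $\lambda\ge1$ put $y=(\log\lambda)/(2\alpha)$ and $y'=\min\{y,N\}$. Then
$$
P_j(\lambda)=\lambda^{(\mu-j)/\alpha}e^{y^2}\sum_{k:\,|x_{jk}|\le N}e^{-(x_{jk}-y)^2}.
$$
For $x\le N$ we have $(x-y)^2\ge(x-y')^2+(y-y')^2$, so the last sum is at most $Ce^{-(y-y')^2}$. For $j=0$ the nodes are $N,N-\alpha,N-2\alpha,\dots$, so the sum is at least $e^{-1}e^{-(y-y')^2}$. Hence $P_j(\lambda)\le C\lambda^{-j/\alpha}P_0(\lambda)$ and $P_0(\lambda)\ge P_0(1)\ge e^{-1}$. This proves (ii).

Next, $P(s,-s^\alpha)=s^\mu\Sigma$, where
$$
\Sigma=\sum_{j=0}^{2N}b_j\sum_{k:\,|x_{jk}|\le N}(-1)^ke^{-x_{jk}^2+x_{jk}\zeta}.
$$
Suppose first that $|\xi|\le N/2$. Then $-x^2+x\xi\le-x^2/2$ for $|x|>N$. So extending the inner sums to all $k\in\mathbb Z$ changes $\Sigma$ by at most $C4^Ne^{-N^2/2}$. By Poisson summation, the extended sum equals
$$
\frac{\sqrt\pi}\alpha\sum_{l\text{ odd}}b(e^{i\pi l/\alpha})\,e^{-i\pi l\mu/\alpha}\exp\Big(\frac{(\zeta-i\pi l/\alpha)^2}4\Big).
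$$
The terms with $|l|<2N$ vanish by the choice of $b$. For the others $\pi|l|/\alpha-\pi/2\ge2|l|$, so their moduli are at most $4^Ne^{\xi^2/4-l^2}$. Thus $|\Sigma|\le C4^Ne^{-N^2/2}$. If $|\xi|\ge N/2$, we use the trivial bound $|\Sigma|\le C4^Ne^{N|\xi|}$. In both ranges,
$$
|P(s,-s^\alpha)|\le C4^Ne^{-N^2/2}|s|^\mu e^{2N|\xi|}\le e^{-2N^2/5}(1+|s|)^{7N}
$$
for large $N$. This gives (iii).

\emph{Case 2: $\Phi(N)>2N^2$.} Let $q$ attain the maximum in \eqref{Phi}, let $p$ be the integer nearest to $q\alpha$, and put $\delta=q\alpha-p$. Then $(N/q)\log(1/|\delta|)\ge\Phi(N)/2>N^2$. In particular $|\delta|\le e^{-N}$, so $1\le p\le q/a$ for large $N$. With $J=\lfloor N/q\rfloor\ge N/(2q)$, set
$$
P(s,\lambda)=\lambda^{\lceil N/\alpha\rceil}\big(\lambda^q-(-1)^qs^p\big)^J.
$$
The nonzero terms have $j=pl$, $|b_j|=\binom Jl\le\binom{2N}j$ and $P_j/P_0=\lambda^{-ql}$. This gives (i) and (ii). Since
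$$
|e^{\delta\zeta}-1|\le|\delta||\zeta|e^{|\zeta|/2}\le|\delta|e^{|\zeta|}\le5|\delta|e^{|\xi|},
$$
we have
$$
|P(s,-s^\alpha)|\le(5|\delta|)^J|s|^{\alpha\lceil N/\alpha\rceil+pJ}e^{J|\xi|}\le5^Ne^{-\Phi(N)/4}(1+|s|)^{4N}.
$$
This implies (iii), including the case $\delta=0$, $\Phi(N)=\infty$.
\end{proof}

Property (iii) will make the flux small, while (ii) prevents the source from oscillating in time.

\begin{lem}\label{lem-lower}
For $N\ge N_0$ there is a source with
$$
\|F\|=1,\qquad\|F\|_\sigma\le CN^{\sigma/m},\qquad\|Bu\|_{L^2(0,\infty;Y)}\le e^{-\Phi(N)/6}.
$$
For partial data one may take $Z_{ob}=\partial\Omega$.
\end{lem}
\begin{proof}
\emph{Step 1: the time profile.} Fix $\eta\in(0,a\beta-1)$. Choose a Gevrey function $\psi\in C_c^\infty(0,T)$ with $\|\psi\|_{L^2}=1$ and $\|\psi^{(j)}\|_{H^\sigma}\le C^{j+1}(j!)^{1+\eta}$ for all $j$. Put $\psi_\lambda=P(\partial_t,\lambda)\psi$. For $\lambda\ge1$, (i) and (ii) give
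\begin{equation}\label{dom}
\sum_{j=1}^{2N}|b_j|P_j(\lambda)\|\psi^{(j)}\|_{H^\sigma}\le CP_0(\lambda)\sum_{j=1}^{2N}\big(CN^{1+\eta}\lambda^{-a}\big)^j.
\end{equation}
If $\lambda\ge N^\beta$ and $N_0$ is large, the right side is at most $P_0(\lambda)/2$. Hence
\begin{equation}\label{profile}
\|\psi_\lambda\|_{L^2}\ge\tfrac12P_0(\lambda)\ge\tfrac1{2e},\qquad\|\psi_\lambda\|_{H^\sigma}\le C\|\psi_\lambda\|_{L^2}\qquad(\lambda\ge N^\beta).
\end{equation}

\emph{Step 2: the flux.} Suppose that $g=\sum_ng_n\varphi_n$ lies in the domain of $A^{K+2}$ and that
\begin{equation}\label{gcond}
BA^kg=0\quad(0\le k<K),\qquad\|Ag\|\le CN^2.
\end{equation}
Let $F=P(\partial_t,A)(\psi g)=\sum_ng_n\psi_{\lambda_n}(t)\varphi_n(x)$. The quotient $(P(s,\lambda)-P(s,-s^\alpha))/(\lambda+s^\alpha)$ is a polynomial in $\lambda$ of degree less than $K$. So \eqref{duhamel} and \eqref{gcond} give
$$
B\hat u(s)=\hat\psi(s)\,P(s,-s^\alpha)\,B(s^\alpha+A)^{-1}g.
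$$
On the imaginary axis, $\|B(s^\alpha+A)^{-1}g\|_Y\le C\|Ag\|$. By Plancherel's theorem, (iii) and the bounds on $\psi$,
\begin{equation}\label{flux}
\|Bu\|_{L^2(0,\infty;Y)}\le N^{CN}e^{-\Phi(N)/5}.
\end{equation}
It remains to choose $g$ so that, in addition,
\begin{equation}\label{goal}
\|F\|\ge e^{-CN},\qquad\|F\|_\sigma\le CN^{\sigma/m}\|F\|.
\end{equation}
Indeed, since $\Phi(N)\ge N^2$, the source $F/\|F\|$ then has the required properties by \eqref{flux}.

\emph{Step 3: sparse data.} By \eqref{weyl}, there is a constant $C\ge1$ such that, with $\Lambda=CN^{2/d}$, the interval $(\Lambda,2\Lambda]$ contains more than $\ell K$ eigenvalues, counted with multiplicity. The span of their eigenfunctions contains a unit vector $g$ satisfying the $\ell K$ linear conditions in \eqref{gcond}. Then \eqref{profile} and $\|A^{\sigma/2}F\|\le(2\Lambda)^{\sigma/2}\|F\|$ give \eqref{goal}.

\emph{Step 4: partial data.} The metric need not be analytic, so we localize by finite speed of propagation, as in \cite{CGT}. Fix a nonempty open set $U\Subset\Omega$ and $R\in(0,1]$ with $R<\operatorname{dist}(U,\partial\Omega)$. By \eqref{weyl} there is an eigenpair $(\lambda_*,\varphi_*)$ with $N^2\le\lambda_*\le2N^2$. Set
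$$
\chi(y)=\Big(\frac{\sin(Ry/(4K))}{Ry/(4K)}\Big)^{4K},\qquad g=\chi(\sqrt A)(\mathbf 1_U\varphi_*).
$$
The function $\chi$ is the Fourier transform of an even probability measure on $[-R,R]$. So $g$ is an average of the waves $\cos(t\sqrt A)(\mathbf 1_U\varphi_*)$ with $|t|\le R$, and it vanishes near $\partial\Omega$. Moreover,
\begin{equation}\label{chi}
|\chi(\sqrt\lambda)|\le\min\{1,(CN^2/\lambda)^{2K}\}.
\end{equation}
Thus $\|g\|\le1$, $g$ lies in the domain of $A^{2K}$, and \eqref{gcond} holds on the whole boundary.

Since $R\sqrt{\lambda_*}\le4K$, we have $\chi(\sqrt{\lambda_*})\ge(\sin1)^{4K}$. Keeping only the $\varphi_*$ component of $F$, and using Lemma \ref{lem-LR} and \eqref{profile}, we get
\begin{equation}\label{Flow}
\|F\|\ge\chi(\sqrt{\lambda_*})\,\|\varphi_*\|_{L^2(U)}^2\|\psi_{\lambda_*}\|_{L^2}\ge e^{-CN}P_0(\lambda_*).
\end{equation}
This proves the first part of \eqref{goal}. By (i), and by \eqref{dom} at $\lambda_*$, every $\lambda>0$ satisfies
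\begin{equation}\label{all}
\|\psi_\lambda\|_{H^\sigma}\le CP_0(\lambda_*)\max\{(\lambda/\lambda_*)^N,(\lambda/\lambda_*)^K\}.
\end{equation}
The modes with $\lambda_n<N$ therefore contribute at most $CN^{-N}P_0(\lambda_*)\le\|F\|$ to the norm of $F$ in $H^\sigma(0,T;L^2(\Omega))$. By \eqref{profile}, the other modes contribute at most $C\|F\|$. Finally, $N\le K\le CN$, so \eqref{chi}--\eqref{all} give $\|A^NF\|\le(CN^2)^N\|F\|$. By H\"older's inequality,
$$
\|A^{\sigma/2}F\|\le\|F\|^{1-\sigma/(2N)}\|A^NF\|^{\sigma/(2N)}\le CN^\sigma\|F\|.
$$
This completes the proof of \eqref{goal}.
\end{proof}

\subsection{Proof of Theorems \ref{thm-partial} and \ref{thm-sparse}}
\begin{proof}[Proof of the two theorems]
Put $L=|\log\varepsilon|$. For the upper bounds, we may assume that $C_3$ in Lemma \ref{lem-upper} is an integer. Let
$$
N_*=N_\alpha\big(L/(2C_3)\big),\qquad N=\lfloor(N_*-1)/\kappa_0\rfloor.
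$$
By \eqref{scale}, $N_\alpha(L)\le2C_3N_*\le C(N+1)$. If $N<N_0$, the claim follows from $\omega_\alpha\le1$. Otherwise $\Phi(\kappa_0N)\le L/(2C_3)$, and Lemma \ref{lem-upper} gives
$$
\omega_\alpha(\varepsilon)\le e^{-L/2}+CN^{-\sigma/m}\le CN_\alpha(L)^{-\sigma/m}.
$$
Here we also used $N_\alpha(L)\le\sqrt L+1$.

For the lower bounds, take an integer $N_0\ge6$ and apply Lemma \ref{lem-lower} with $N=N_0N_\alpha(L)$. By \eqref{scale}, $\Phi(N)>6L$. The source $F/\|F\|_\sigma$ thus has flux at most $\varepsilon$ on $(0,\infty)$, and its norm is at least $cN_\alpha(L)^{-\sigma/m}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{coro}]
In (a) we have $\Phi(N)\asymp N^2$, while $N_\alpha(L)\le\sqrt L+1$ for every order.

In (b), the arithmetic condition is equivalent to a polynomial bound on $\Phi$. This in turn is equivalent to $N_\alpha(L)\ge cL^{\kappa'}$ for some $c,\kappa'>0$.

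In (c), $\Phi(N)<\infty$ exactly when $N<q$. So $N_\alpha(L)=q$ for large $L$, which gives the upper bound. Lemma \ref{lem-lower} with $N=N_0q$ provides a source with zero flux, which gives the lower bound.

For (d), fix $n\ge1$. For each rational $p/q$ choose $\varepsilon<1/n$ with $q^{-\sigma/m}>nw(\varepsilon)$. Then $N_\alpha(|\log\varepsilon|)\le q$ for all $\alpha$ near $p/q$. Hence $\sup_{\varepsilon<1/n}\omega_\alpha(\varepsilon)/w(\varepsilon)\ge cn$ on a dense open set of orders. Intersect these sets over $n$ and remove the rationals.
\end{proof}

\begin{remark}\label{rem-hautus}
Assumption \ref{hautus} holds if the distinct eigenvalues up to $\Lambda$ are $e^{-C\sqrt\Lambda}$-separated and $\|B\varphi\|_Y\ge e^{-C\sqrt\Lambda}\|\varphi\|$ on each of their eigenspaces. To see this, write $v=v_*+v'$, where $v_*$ belongs to the eigenvalue in $(0,\Lambda]$ nearest to $\lambda$. Then
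$$
\|v'\|\le2e^{C\sqrt\Lambda}\|(A-\lambda)v\|,\qquad\|v_*\|\le e^{C\sqrt\Lambda}\big(\|Bv\|_Y+C\Lambda^2\|v'\|\big).
$$
On the rectangle $(0,\pi)\times(0,\pi/\sqrt b)$ the eigenvalues are $k^2+bl^2$, and the flux of the eigenfunction at $(x_0,0)$ is a fixed multiple of $l\sin kx_0$. If $b$ and $x_0/\pi$ are irrational and not Liouville, the gaps and the fluxes have polynomial lower bounds. So this single sensor satisfies the assumption, and \eqref{trace} and \eqref{weyl} follow from the explicit eigensystem.

Conversely, suppose that $\omega_\alpha(\varepsilon)\le C|\log\varepsilon|^{-\kappa}$ for one order $\alpha$. Let $v\in E_\Lambda$ be a unit vector and put $\delta=\|(A-\lambda)v\|+\|Bv\|_Y$. If $\lambda<\lambda_1/2$, then $\delta\ge\lambda_1/2$. Otherwise, the identity
$$
(s^\alpha+\lambda)B(s^\alpha+A)^{-1}v=Bv-B(s^\alpha+A)^{-1}(A-\lambda)v
$$
shows that the source $\psi(t)v$ has flux at most $C\Lambda\delta$. Thus $c\Lambda^{-\sigma/2}\le\omega_\alpha(C\Lambda\delta)$. It follows that Assumption \ref{hautus} holds with $\sqrt\Lambda$ replaced by some power of $\Lambda$.
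\end{remark}

\subsection{Proof of Theorem \ref{thm-order}}
\begin{proof}
(a) By analyticity, the two fluxes agree for all $t>T$. By Lemma \ref{lem-exp}, each has an asymptotic expansion in powers $t^{-1-\mu}$. After equal exponents are collected, the two expansions coincide.

Since $F\ne0$, some $F_j$ is nonzero. Let $\lambda$ be the least eigenvalue whose eigenspace contains a nonzero component $\varphi$ of $F_j$. By \eqref{trace},
$$
\lambda^{k+1}BA^{-k-1}F_j\to B\varphi\ne0\qquad(k\to\infty).
$$
As $\alpha$ is irrational, the exponent $j+k\alpha$ has a nonzero coefficient for all large $k$. In particular the flux is nonzero, so $\tilde F\ne0$.

Each of these exponents must equal $j'+k'\tilde\alpha$ with nonnegative integers $j',k'$. Hence $\tilde\alpha$ is irrational. Subtracting two consecutive exponents gives $\alpha=n_1+n_2\tilde\alpha$ with $n_1,n_2\in\mathbb Z$ and $n_2\ne0$. Then $j'=j+kn_1$ and $k'=kn_2$ are nonnegative for all large $k$. So $n_1\ge0$ and $n_2\ge1$, which gives $\alpha\ge\tilde\alpha$. We may now exchange the two pairs, and conclude that $\alpha=\tilde\alpha$. The preceding paragraph shows that a nonzero source has nonzero flux, so $F-\tilde F=0$.

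(b) By Lemma \ref{lem-obs}, the hypothesis of (a) holds. Choose $(j_0,k_0)$ with $c_{j_0k_0}\ne0$, and put $\mu_0=j_0+k_0\alpha$. Fix $M\ge\max\{j_0,k_0\}$ so large that
$$
\frac{1/2+\mu_0}{1/2+\alpha_0M}\le1-\theta.
$$
Since $\alpha$ is irrational, there is $\delta_0>0$ with the following property. If $|\alpha-\tilde\alpha|\le\delta_0$, then all exponents $j+k\alpha$ and $j+k\tilde\alpha$ with $j,k\le M$ and $(j,k)\ne(j_0,k_0)$ have distance at least $\delta_0$ from $\mu_0$. The remaining exponent $j_0+k_0\tilde\alpha$ has distance $k_0|\alpha-\tilde\alpha|$ from $\mu_0$. For $0<|\alpha-\tilde\alpha|\le\delta_0$, apply Lemmas \ref{lem-muntz} and \ref{lem-exp} to the difference of the fluxes, collecting equal exponents. For $t_0\ge t_*:=\max\{T_1,2T+2\}$ we obtain
$$
|\alpha-\tilde\alpha|\,\|c_{j_0k_0}\|_Y\le Ct_0^{1/2+\mu_0}\big(\varepsilon+t_0^{-1/2-\alpha_0M}\big).
$$
The choice $t_0=t_*\varepsilon^{-1/(1/2+\alpha_0M)}$ gives $|\alpha-\tilde\alpha|\le C\varepsilon^\theta$.

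Now consider the pairs with $|\alpha-\tilde\alpha|\ge\delta_0$ and $\|\tilde F\|\le1$, if there are any. By \eqref{lip} and weak compactness, $\|\D_\alpha F-\D_{\tilde\alpha}\tilde F\|_{ob}$ attains its infimum over them. By (a), this infimum is positive. So the estimate for the order holds for all $\tilde\alpha$, after enlarging $C$.

With $\theta=1/2$, \eqref{lip} gives $\|\D_\alpha(F-\tilde F)\|_{ob}\le C\varepsilon^{1/2}$. Divide $F-\tilde F$ by a large constant, and apply the upper bound for $\omega_\alpha(\varepsilon^{1/2})$ together with \eqref{scale}. This proves the estimate for the source.

(c) By Lemma \ref{lem-window}, a bound $e^{-L}$ in $L^2(I;Y)$ implies a bound $\exp(-cL^{1/4})$ in $L^2(T_1,\infty;Y)$ for large $L$. Apply the estimates already proved, and use \eqref{scale} to remove the factor $c$. For bounded $L$ the claim is trivial.
\end{proof}

\section{Concluding remark and future work}
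For a general source of finite duration and partial data, Problem \ref{prob} is answered by the single arithmetic function $N_\alpha$. Uniqueness for irrational orders and its failure for rational ones are two cases of the same estimate. Since the constants are uniform in $\alpha$, the estimate also covers the transition: an order very close to $p/q$ has the resolution limit of $p/q$ until the noise is small enough to tell them apart. On a surface, replacing an arc by finitely many points that satisfy Assumption \ref{hautus} turns the modulus into its square root.

Three questions remain. First, for two points of the disc we have proved uniqueness and the lower bound, but the matching upper bound is conditional. Verifying Assumption \ref{hautus} there appears to require lower bounds for the gaps between zeros of Bessel functions of different orders, which we do not have. Second, we do not claim that the power $1/4$ for short observation times is optimal. Third, for sparse data with $\alpha\ge2/d$ the construction in Lemma \ref{lem-lower} does not apply, and the exact exponent may depend on $\alpha$.

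\end{document}
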